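# A short proof of extension-locality for twisted current algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Auger and Lau says that twisted current algebras are extension-local: there are no nonsplit extensions between simple evaluation modules and one-dimensional non-evaluation modules. We prove this in half a page, using one projection operator and the Cayley–Hamilton theorem. The modules need not be simple or finite-dimensional.

Auger and Lau state their theorem for every Lie subalgebra of a current algebra $\mathfrak g\otimes S$. In that generality it is false. Our proof covers every subalgebra that is stable under a ring $R$ over which $S$ is integral, and we show that this condition on $R$ is sharp. We also give a short derivation of the block decomposition.

## 1. Introduction

### Setting

Let $k$ be an algebraically closed field of characteristic zero, $\mathfrak g$ a finite-dimensional Lie algebra over $k$, and $S$ a finitely generated commutative unital $k$-algebra. For $x\in\mathfrak g\otimes S$ and $M\in\operatorname{Max}S$, write $x(M)\in\mathfrak g$ for the reduction of $x$ modulo $M$.

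Let $L$ be a Lie subalgebra of $\mathfrak g\otimes S$. Each finite set $F\subseteq\operatorname{Max}S$ defines an ideal
$$K_F=\{x\in L : x(M)=0\text{ for all }M\in F\}.$$
An *evaluation module* is an $L$-module killed by some $K_F$. A *character* is a linear form $\lambda$ on $L$ vanishing on $[L,L]$, and $k_\lambda$ is the corresponding one-dimensional module. The algebra $L$ is *extension-local* if $\operatorname{Ext}^1_L(k_\lambda,V)=0$ whenever $V$ is a finite-dimensional simple evaluation module and $k_\lambda$ is not an evaluation module.

Suppose a finite group $\Gamma$ acts by $k$-algebra automorphisms on $S$ and by $k$-Lie algebra automorphisms on $\mathfrak g\otimes S$, with $\gamma(sx)=\gamma(s)\gamma(x)$. Then $L=(\mathfrak g\otimes S)^\Gamma$ is a *twisted current algebra*. Equivariant map algebras and twisted forms are special cases.

### Previous results

Extensions and blocks were studied for loop algebras by Chari–Moura [CM] and Senesi [Se], and for untwisted current algebras by Kodera [Ko]. Neher and Savage [NS] determined the blocks of equivariant map algebras under the hypothesis of extension-locality, and left open whether it always holds. Auger [Au] extended this conditional description to twisted current algebras.

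Auger and Lau [AL, Theorem 3.2] then stated, for reductive $\mathfrak g$, that every Lie subalgebra of $\mathfrak g\otimes S$ is extension-local, and in particular that every twisted current algebra is. Theirs is the only earlier general argument I know. Its first three steps are a case analysis of the matrices of a nonsplit extension. Its fourth step uses a descending chain of ideals and Krull's intersection theorem. All references to [AL] are to the arXiv version.

### The statement needs a hypothesis

The assertion about arbitrary Lie subalgebras is false.

**Example.** Let $S=k[t,t^{-1}]$, and choose nonzero $h,e\in\mathfrak{sl}_2$ with $[h,e]=e$. The subalgebra $L=(kh\oplus ke)\otimes k[t]$ of $\mathfrak{sl}_2\otimes S$ has the representation
$$\rho(h\otimes b+e\otimes c)=\begin{pmatrix}0&c(0)\\0&-b(0)\end{pmatrix}.$$
This is an extension $0\to k_0\to k^2\to k_\lambda\to0$, where $\lambda(h\otimes b+e\otimes c)=-b(0)$. It does not split, because $\rho(e\otimes1)$ is nonzero and nilpotent.

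The trivial module $k_0$ is an evaluation module, but $k_\lambda$ is not. Indeed, for every finite $F\subset\operatorname{Max}S=k^\times$, the element $h\otimes\prod_{a\in F}(t-a)$ lies in $K_F$ and not in $\ker\lambda$.

The example also locates the gap in [AL]. Step 4 there uses the equality
$$\bigcap_n\Big(\big(L\cap(\mathfrak g\otimes M^n)\big)+\ker\rho\Big)=\Big(L\cap\big(\mathfrak g\otimes\textstyle\bigcap_nM^n\big)\Big)+\ker\rho .$$
In the example, for every $M$, the left side is $L$ and the right side is $tL$. That argument uses no special property of twisted current algebras, so the gap affects their case too.

### What is new

**Theorem 1.** *Let $R\subseteq S$ be a $k$-subalgebra over which $S$ is integral, and let $L\subseteq\mathfrak g\otimes S$ be a Lie subalgebra with $RL\subseteq L$. If $V$ and $W$ are evaluation modules and $k_\lambda$ is not an evaluation module, then*
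$$\operatorname{Ext}^1_L(k_\lambda\otimes W,\,V)=0 .$$
*In particular, every twisted current algebra is extension-local.*

For the last sentence, take $W=k_0$ and $R=S^\Gamma$. Then $RL\subseteq L$, and each $s\in S$ is a root of the monic polynomial $\prod_{\gamma}(T-\gamma s)\in R[T]$.

Tensoring with a character shows more generally that $\operatorname{Ext}^1_L(k_\lambda\otimes W,k_\mu\otimes V)=0$ whenever $k_{\lambda-\mu}$ is not an evaluation module. This covers extensions in both directions and contains [AL, Theorem 4.2].

The hypothesis on $R$ cannot be weakened.

**Theorem 2.** *Let $R\subseteq S$ be a finitely generated $k$-subalgebra over which $S$ is not integral. Then some Lie subalgebra $L\subseteq\mathfrak{gl}_3\otimes S$ with $RL\subseteq L$ is not extension-local.*

Taking $R=k$ in both theorems, the unrestricted assertion of [AL] holds for a given $S$ and all reductive $\mathfrak g$ exactly when $\dim_kS<\infty$. It fails even for $S=k[t]$.

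Section 2 contains the whole proof of Theorem 1, and Section 3 proves Theorem 2. Section 4 deduces the block decomposition, which is the main application in [AL]. No result of [AL] or [NS] is used.

## 2. Proof of Theorem 1

We use the Cayley–Hamilton theorem in the following form [AM, Proposition 2.4].

> If $P$ is a finitely generated $R$-module, $\mathfrak m$ is an ideal of $R$, and $D\in\operatorname{End}_R P$ satisfies $DP\subseteq\mathfrak mP$, then $D^n+a_1D^{n-1}+\dots+a_n=0$ for some $a_1,\dots,a_n\in\mathfrak m$.

Since $S$ is integral over $R$ and finitely generated as an algebra, both $S$ and $P=\mathfrak g\otimes S$ are finitely generated $R$-modules.

Let $0\to V\to E\to k_\lambda\otimes W\to0$ be an extension, and let $\rho$ be the action of $L$ on $E$. Choose $K=K_F$ killing both $V$ and $W$, and put
$$N=[L,K],\qquad Z=\{z\in K:\lambda(z)=1\}.$$
The ideal $N$ is an $R$-submodule of $L$. Since $k_\lambda$ is not an evaluation module, $Z$ contains elements vanishing on any prescribed finite subset of $\operatorname{Max}S$.

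**It suffices to show that $\rho(N)=0$.** An element $z\in Z$ acts as $0$ on $V$ and as $1$ on $E/V$. So $\rho(z)$ is a projection with kernel $V$. If $\rho(N)=0$, this projection commutes with $\rho(L)$, and its image is a submodule complementary to $V$.

**Proof that $\rho(N)=0$.** An element $x\in N$ acts as $0$ on both $V$ and $E/V$. For $z\in Z$ we therefore have $\rho(x)\rho(z)=\rho(x)$ and $\rho(z)\rho(x)=0$, so
$$\rho([x,z])=\rho(x)\qquad(x\in N,\ z\in Z).\tag{1}$$

Suppose $\rho(N)\neq0$. Then the ideal
$$I=\{r\in R:\rho(rN)=0\}$$
is proper, so it lies in a maximal ideal $\mathfrak m$ of $R$. The algebra $S/\mathfrak mS$ is finite-dimensional over $R/\mathfrak m$. Hence it has finitely many maximal ideals, and their intersection is nilpotent. Choose $z\in Z$ vanishing at all the corresponding points of $\operatorname{Max}S$. Then some power $D$ of the $R$-linear operator $x\mapsto[x,z]$ maps $P$ into $\mathfrak mP$. By Cayley–Hamilton,
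$$D^n+a_1D^{n-1}+\dots+a_n=0\qquad\text{with }a_i\in\mathfrak m .$$
By (1), $\rho\circ D=\rho$ on $N$. So for every $x\in N$,
$$0=\rho\big(D^nx+D^{n-1}(a_1x)+\dots+a_nx\big)=\rho\big((1+a_1+\dots+a_n)x\big).$$
Thus $1+a_1+\dots+a_n\in I\subseteq\mathfrak m$. This gives $1\in\mathfrak m$, a contradiction. $\square$

**Remark.** The idea of iterating a relation like (1) comes from Step 4 of [AL], and a similar relation appears in [NS, Lemma 2.4]. The $S^\Gamma$-module structure of $L$ is used in [NS] to study evaluation modules. What is different here is that (1) holds on a whole $R$-module $N$ and for all $z\in Z$ at once. This removes the case analysis. It also lets us choose $z$ after the extension has singled out the point $\mathfrak m$.

## 3. Proof of Theorem 2

Choose $t\in S$ that is not integral over $R$, and put
$$a=\begin{pmatrix}0&-1\\1&t\end{pmatrix},\qquad A=R[a]\subseteq M_2(S).$$
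Then $a+a^{-1}=t$, and swapping the two basis vectors conjugates $a$ to $a^{-1}$.

We claim that $a$ is not a unit of $A$. Otherwise $a^{-1}=q(a)$ for some $q\in R[T]$, and multiplying by $a^{-\deg q}$ gives a monic equation for $a^{-1}$ over $R$. The conjugate matrix $a$ satisfies the same equation. Then $t=a+a^{-1}$ is integral over $R$, a contradiction.

By the Nullstellensatz, there is therefore a $k$-algebra homomorphism $\chi:A\to k$ with $\chi(a)=0$.

Let $v=(1,0)^{\mathsf T}$. Since $v,av$ form a basis of $S^2$ and $A$ is commutative, the map $c\mapsto cv$ is injective on $A$. The block matrices
$$X(b,c)=\begin{pmatrix}b&cv\\0&0\end{pmatrix}\in\mathfrak{gl}_3\otimes S\qquad(b,c\in A)$$
satisfy $[X(b,c),X(b',c')]=X(0,bc'-b'c)$. So they form an $R$-stable Lie subalgebra $L$, and
$$\rho(X(b,c))=\begin{pmatrix}0&\chi(c)\\0&-\chi(b)\end{pmatrix}$$
is a representation of $L$. It is an extension $0\to k_0\to k^2\to k_\lambda\to0$ with $\lambda(X(b,c))=-\chi(b)$. It does not split, because $\rho(X(0,1))$ is nonzero and nilpotent.

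Finally, given a finite set $F\subseteq\operatorname{Max}S$, let
$$b=\prod_{M\in F}\big(a^2-t(M)a+1\big)\in A .$$
The factor indexed by $M$ equals $(t-t(M))a$, so $X(b,0)\in K_F$. But $\lambda(X(b,0))=-\chi(b)=-1$. Hence $k_\lambda$ is not an evaluation module, and $L$ is not extension-local. $\square$

## 4. The block decomposition

In this section $L=(\mathfrak g\otimes S)^\Gamma$ is a twisted current algebra, $R=S^\Gamma$, and all modules are finite-dimensional. We derive Theorems 4.8 and 4.23 of [AL], whose statements follow the pattern of [Ko] and [NS]. We do not revisit the explicit single-orbit computations of [AL, Proposition 4.10 and §5].

We use the following textbook facts about finite-dimensional modules over $k$.

- A Lie subalgebra of $\mathfrak{sl}(U)$ acting irreducibly on $U$ is semisimple [Hu, §19.1].
- A tensor product of semisimple modules is semisimple [Bo, Chapter I, §6.5].
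- The simple modules of a finite direct sum of Lie algebras are the tensor products of simple modules of the summands, and the factors are unique up to isomorphism.
- We have $\operatorname{Ext}^1_L(V,W)\cong H^1(L,V^*\otimes W)$ and $H^1(L,k_0)=(L/[L,L])^*$.
- The Künneth formula gives $H^1(\mathfrak l_1\oplus\mathfrak l_2,X_1\otimes X_2)\cong\big(H^1(\mathfrak l_1,X_1)\otimes X_2^{\mathfrak l_2}\big)\oplus\big(X_1^{\mathfrak l_1}\otimes H^1(\mathfrak l_2,X_2)\big)$.

The letters $o,p$ denote $\Gamma$-orbits in $\operatorname{Max}S$. Note that $K_o=K_{\{M\}}$ for each $M\in o$. By interpolating in $S$ and averaging over $\Gamma$, we can find an element of $R$ with prescribed constant values on finitely many orbits. Consequently, if $F$ is a finite union of orbits,
$$L/K_F\cong\bigoplus_{o\subseteq F}L/K_o .\tag{2}$$

The characters $\lambda$ for which $k_\lambda$ is an evaluation module form a subspace of $(L/[L,L])^*$. Fix a complement $C$ to it. The next lemma is the known classification of simple modules [NSS, La]. We include a proof along the same lines, to have it in the present generality.

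**Lemma 3.** *Every simple $L$-module has the form $k_\alpha\otimes\bigotimes_oV_o$, where $\alpha\in C$, each $V_o$ is a simple $L/K_o$-module, and almost all $V_o$ are trivial. Every such product is simple, and it determines $\alpha$ and the isomorphism classes of the $V_o$.*

*Proof.* Let $U$ be simple. After twisting by a character, we may assume that $L$ acts by traceless operators. If $J$ is the kernel of the action, then $L/J$ is semisimple. Since $L/J$ has zero centre and $[rx,y]=[x,ry]$, the ideal $J$ is $R$-stable.

The annihilator $I\subseteq R$ of $L/J$ has finite codimension, so $S/IS$ is finite-dimensional. Let $F$ be the finite set of maximal ideals containing $IS$. Then $K_F$ is nilpotent modulo $L\cap(\mathfrak g\otimes IS)$. By averaging over $\Gamma$, this intersection equals $IL$, which lies in $J$. So $K_F$ maps to a nilpotent ideal of $L/J$, hence to zero.

Thus every simple module is the tensor product of a character and an evaluation module. Absorbing the evaluation part of the character and applying (2) gives the stated form. Simplicity of such products also follows from (2).

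For uniqueness, a sufficiently small $K_F$ acts on the product through $\alpha$. This determines $\alpha$ modulo evaluation characters, and so determines $\alpha\in C$. Then (2) determines the $V_o$. $\square$

**Lemma 4.** *Let $F_1,F_2$ be disjoint finite unions of orbits. For $i=1,2$, let $X_i$ be a module killed by $K_{F_i}$ with $X_i^L=0$. Then $H^1(L,X_1\otimes X_2)=0$.*

*Proof.* Put $U=X_1\otimes X_2$, $K=K_{F_1\cup F_2}$ and $\mathfrak l_i=L/K_{F_i}$. Then $L/K=\mathfrak l_1\oplus\mathfrak l_2$ and $U^{\mathfrak l_1}=U^{\mathfrak l_2}=0$. Choose $r\in R$ with value $1$ on $F_1$ and $0$ on $F_2$. The images of $rL$ and $(1-r)L$ in $L/K$ are $\mathfrak l_1$ and $\mathfrak l_2$.

Let $d:L\to U$ be a cocycle. For $x\in L$ and $w\in K$ we have $d([x,w])=x\cdot d(w)$. Hence, for all $x,y\in L$,
$$(rx)\cdot\big((1-r)y\big)\cdot d(w)=d\big([r(1-r)x,[y,w]]\big)=0,$$
because $r(1-r)x$ and $[y,w]$ both lie in $K$. Since $U^{\mathfrak l_1}=U^{\mathfrak l_2}=0$, it follows that $d(w)=0$. So $d$ descends to $\mathfrak l_1\oplus\mathfrak l_2$, where it is a coboundary by the Künneth formula. $\square$

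**Proposition 5.** *Let $U=k_\alpha\otimes\bigotimes_oV_o$ and $U'=k_\beta\otimes\bigotimes_oW_o$ be simple modules as in Lemma 3, with both products taken over the same $m\ge1$ orbits.*

1. *If $\alpha\ne\beta$, or if $V_o\not\cong W_o$ for at least two orbits, then $\operatorname{Ext}^1_L(U,U')=0$.*
2. *If $\alpha=\beta$ and $V_o\not\cong W_o$ for exactly one orbit $o$, then $\operatorname{Ext}^1_L(U,U')\cong\operatorname{Ext}^1_L(V_o,W_o)$.*
3. *There is an isomorphism $\big((L/[L,L])^*\big)^{\oplus(m-1)}\oplus\operatorname{Ext}^1_L(U,U)\cong\bigoplus_o\operatorname{Ext}^1_L(V_o,V_o)$.*

*Proof.* The case $\alpha\neq\beta$ follows from Theorem 1, so let $\alpha=\beta$. By semisimplicity,
$$V_o^*\otimes W_o=T_o\oplus X_o,\qquad T_o=\operatorname{Hom}_L(V_o,W_o),\quad X_o^L=0 .$$
By Schur's lemma, $T_o\cong k_0$ if $V_o\cong W_o$, and $T_o=0$ otherwise.

Expand $U^*\otimes U'=\bigotimes_o(T_o\oplus X_o)$. By (2), a nonempty product of factors $X_o$ has no invariants. So by Lemma 4, every term with two or more factors $X_o$ has zero $H^1$. Therefore
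$$\operatorname{Ext}^1_L(U,U')\cong\Big((L/[L,L])^*\otimes\bigotimes_oT_o\Big)\oplus\bigoplus_o\Big(H^1(L,X_o)\otimes\bigotimes_{p\ne o}T_p\Big).$$
Comparing this formula with its one-orbit case gives all three assertions. $\square$

The blocks of the category of finite-dimensional $L$-modules correspond to the classes of simple modules under the equivalence relation generated by isomorphism and by $\operatorname{Ext}^1_L\neq0$.

For an orbit $o$, generate an equivalence relation in the same way using only simple $L/K_o$-modules, with extensions still taken over $L$. Let $B_o$ be its set of classes. A *spectral character* assigns to each orbit $o$ a class in $B_o$, equal to the class of $k_0$ for almost all $o$.

**Corollary 6.** *The map*
$$k_\alpha\otimes\bigotimes_oV_o\ \longmapsto\ \big(([V_o])_o,\ \alpha\big)$$
*induces a bijection from the blocks to the pairs consisting of a spectral character and an element of $C$.*

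*Proof.* The map is well defined and surjective by Lemma 3. It is constant on blocks by parts 1 and 2 of Proposition 5.

Conversely, suppose two simple modules have the same image. They have the same $\alpha$ and differ in finitely many factors. At each such orbit $o$, the two factors are joined by a chain of simple $L/K_o$-modules in which consecutive terms are non-isomorphic and have a nonzero $\operatorname{Ext}^1_L$ in some direction. Change one factor at a time along these chains. By part 2 of Proposition 5, each step stays in the same block. $\square$
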